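\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\spnewtheorem{Definition}{Definition}{\bfseries}{\normalfont}
\spnewtheorem{Lemma}{Lemma}{\bfseries}{\normalfont}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}}

\newcommand{\eqs}{\approx}
\newcommand{\neqs}{\not\approx}
\newcommand{\deqs}{\mathrel{\dot\approx}}
\newcommand{\con}[1]{\setminus #1}
\newcommand{\Calc}{SPaRC}
\newcommand{\mgu}{\mathsf{mgu}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\Sup}{\textsf{Sup}}
\newcommand{\EqRes}{\textsf{EqRes}}
\newcommand{\EqFac}{\textsf{EqFac}}
\newcommand{\rle}{\sqsubseteq}
\newcommand{\rlt}{\sqsubset}
\newcommand{\ule}{\sqsubseteq_{\mathsf u}}
\newcommand{\hle}{\sqsubseteq_{\mathsf h}}
\newcommand{\nf}[1]{#1{\downarrow}_I}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cex}[1]{#1^\circledast}

\begin{document}

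\title{The Limits of Partial Redundancy in Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A superposition prover may discard a ground instance of a clause once it follows from strictly smaller instances. The partial clauses of Hajdu, Kov\'acs and Voronkov record such instances in a formula. We prove refutational completeness for a more permissive notion. An instance can be discarded separately for each interpretation, and the instances replacing it only have to be no larger in a suitable preorder. With one such preorder, demodulation needs no condition other than the orientation of the equation. With another, only the maximal literal of a clause and its multiplicity matter. We also prove converses. When maximal literals are selected, we characterize exactly the coarsenings of the clause order that preserve completeness, and we show that for Horn clauses a single deletion beyond our criterion can destroy it. Along the way, we correct the side conditions of the original calculus.
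\end{abstract}

\section{Introduction}

The superposition calculus~\cite{BG94} is practical because it stays complete when clauses are deleted. The standard criterion allows one to delete a ground clause that follows from strictly smaller ones. Hajdu, Kov\'acs and Voronkov~\cite{HKV25} apply it to individual instances. Their \emph{partial clause} $C\con R$ carries a formula $R$ describing instances of $C$ that are already redundant, and inferences that need such instances are skipped. Their main theorem states that the resulting calculus PaRC is refutationally complete. Duarte and Korovin~\cite{DK21,DK22} and Waldmann~\cite{Wal24} justify other simplifications by changing the order in which instances are compared.

All these criteria discard an instance as a whole, and all require a strict decrease. We drop both requirements. A completeness proof uses an instance only as a least counterexample to some interpretation. We therefore let redundancy formulas refer to the interpretation, compare instances by a preorder, and ask only that every interpretation keeps \emph{one} of its least counterexamples. We then determine how much further one can go.

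\paragraph{Motivating example.}
Let $\succ$ be a Knuth--Bendix order (KBO) in which all symbols have weight $1$ and the constants are $a\succ b\succ c$. Consider the clauses
\[
a\eqs b\lor a\eqs c,\qquad f(a,x)\eqs g(x).
\]
The instance $f(a,c)\eqs g(c)$ is not redundant, so PaRC has to superpose with the second clause. However, in every model of the first clause, $a$ equals a smaller term. We can record this by attaching $\lnot\exists y.\,(a\succ y\land a\eqs y)$ to the second clause. After that, it is never the left premise of a superposition.

Next, consider replacing
\[
x\neqs b\lor g(x)\eqs c\lor f(a,a)\eqs c
\qquad\text{by}\qquad
g(b)\eqs c\lor f(a,a)\eqs c.
\]
The new clause is larger than the instance $x\mapsto c$ of the old one, and steps of this kind can destroy completeness~\cite{Wal24}. Here, however, the maximal literal does not grow. If maximal literals are selected, this is enough to make the step safe, even together with standard redundancy.\qed

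\paragraph{Contributions.}
\begin{enumerate}[itemsep=4pt,leftmargin=1.4em]
\item We define the \emph{semantic partial redundancy calculus} \Calc{} (Section~\ref{sec:calculus}) and prove it complete for a class of preorders called \emph{rankings} (Theorem~\ref{thm:main}, Sections~\ref{sec:saturation}--\ref{sec:model}). The theorem of~\cite{HKV25} is a special case, after a necessary correction of its side conditions (Example~\ref{ex:printed}). The closure ordering of~\cite{DK21} is also a ranking.
\item We derive demodulation steps for non-unit equations, and demodulation with no ordering or encompassment condition on the rewritten clause (Section~\ref{sec:examples}).
\item We prove optimality results (Section~\ref{sec:optimality}). For the standard clause order, no \Calc{} inference between ground clauses can be omitted (Theorem~\ref{thm:isolate}). When maximal literals are selected, a coarsening of this order preserves completeness \emph{if and only if} it is a ranking (Theorem~\ref{thm:iff}). Theorem~\ref{thm:single} gives a converse for deletion rules that need not come from any preorder.
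\end{enumerate}

\section{Preliminaries}

We fix a finite signature $\Sigma$ of function symbols containing a constant, and a reduction order $\succ$ that is total on ground terms. A literal $s\deqs t$ is an unordered equation $s\eqs t$ or disequation $s\neqs t$. Clauses are finite multisets of literals, and $\Box$ is the empty clause. We compare $s\eqs t$ as the multiset $\{s,t\}$, compare $s\neqs t$ as $\{s,s,t,t\}$, and compare clauses as multisets of literals. Most general unifiers are idempotent.

The \emph{level} of a non-empty ground clause with largest term $m$ is $(m,1)$ if $m$ is a side of a negative literal, and $(m,0)$ otherwise. Levels are ordered lexicographically. A clause of lower level has a smaller maximal literal.

An \emph{interpretation} $I$ is a congruence on ground terms. We write $\nf t$ for the least term in the class of $t$, and call $t$ \emph{reducible} in $I$ if $t\neq\nf t$. A \emph{redex} is a reducible term whose proper subterms are irreducible. Every reducible term has a leftmost occurrence of a redex. For a ground term $l$, let $I_{\prec l}$ be the congruence generated by the equations of $I$ with both sides smaller than $l$.

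A set $P$ of ground rules $l\to r$ with $l\succ r$ is \emph{non-overlapping} if no left-hand side is a subterm of the left-hand side of another rule. We write $\gen P$ for the congruence it generates. Such a set is convergent~\cite{BN98} and rewriting decreases terms, which gives the following standard facts for $I=\gen P$.
\begin{itemize}
\item The redexes of $I$ are the left-hand sides of $P$, and $P$ rewrites each $t$ to $\nf t$.
\item $I_{\prec l}$ is generated by the rules of $P$ with left-hand side smaller than $l$. It is contained in $I$ and agrees with $I$ on terms smaller than $l$. If the proper subterms of $l$ are irreducible in $I$, then $l$ is irreducible in $I_{\prec l}$.
\end{itemize}
Every interpretation $I$ has this form: take the rules $u\to\nf u$ for all redexes $u$.

An \emph{instance} is a pair $C\cdot\theta$, taken up to renaming, where $\theta$ maps the variables of $C$ to ground terms. Its truth value, level and maximal literal are those of $C\theta$. By a \emph{preorder} we always mean a total preorder $\rle$ on instances whose strict part $\rlt$ is well-founded and in which $\Box$ is strictly least. Instances $d,e$ are \emph{tied} if $d\rle e\rle d$.

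As usual, a selection function selects in each clause a negative literal or all maximal literals. So for each non-empty instance $C\cdot\theta$ we can fix an occurrence of a selected literal that is negative or becomes maximal in $C\theta$. We call it the \emph{main literal}, write it as $s\deqs t$ with $s\theta\succeq t\theta$, and call $s\theta$ the \emph{main term}. The selection is \emph{maximal} if the main literal always becomes maximal in $C\theta$.

\section{The Semantic Partial Redundancy Calculus}\label{sec:calculus}

The redundancy formulas of~\cite{HKV25} are first-order formulas over the algebra of ground terms, with syntactic equality $=$, the order $\succ$, and possibly other fixed relations. We call these formulas \emph{plain}, and add one relation whose meaning varies.

\begin{Definition}[Partial Clause and Counterexample]
A \emph{redundancy formula} is built like a plain formula, but may also contain atoms $s\eqs t$. We write $I,\theta\vDash R$ if $R\theta$ is true when $\eqs$ is read as $I$. A \emph{partial clause} $C\con R$ consists of a clause $C$ and a redundancy formula $R$ with free variables among those of $C$.

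A \emph{counterexample} to $I$ is a pair $(C\cdot\theta,I)$ with $I\nvDash C\theta$. It is a counterexample \emph{of} $C\con R$ if also $I,\theta\nvDash R$. For a set $S$ of partial clauses, $\cex S$ is the set of counterexamples of its members.\qed
\end{Definition}

We identify $C$ with $C\con\bot$. Reducibility is expressed by the formula $\red(t)$, defined as $\exists y.\,(t\succ y\land t\eqs y)$.

\begin{Definition}[Type]
Let $(C\cdot\theta,I)$ be a counterexample with main literal $s\deqs t$. Its \emph{type} is the first of the following that applies.
\begin{enumerate}
\item It is \emph{trivial} if $s\theta=t\theta$.
\item It is \emph{factorable} if the main literal is positive and $C$ has another literal occurrence $s'\eqs t'$ with $s'\theta=s\theta$ and $I\vDash t\theta\eqs t'\theta$. Such a literal with the largest $t'\theta$ is a \emph{partner}.
\item It is \emph{reducible} if $s\theta$ is reducible in $I$. Its \emph{redex} and \emph{redex position} are given by the leftmost occurrence of a redex in $s\theta$.
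\item Otherwise it is \emph{productive}, and it \emph{proposes} the rule $s\theta\to t\theta$.\qed
\end{enumerate}
\end{Definition}

A false disequation with distinct sides has a reducible larger side. Hence the main literal of a productive counterexample is positive, and therefore maximal.

\begin{figure}[t]
\small
(\Sup)
\[
\frac{\underline{l\eqs r}\lor C_1\con{R_1}\qquad \underline{s[l']\deqs t}\lor C_2\con{R_2}}
{(s[r]\deqs t\lor C_1\lor C_2)\sigma}
\]
\begin{enumerate}[(1),leftmargin=4em]
\item $\sigma=\mgu(l,l')$, $l\theta=l'\theta$, and $l'$ is not a variable;
\item $(e,I)$ is reducible and $l'$ stands at its redex position;
\item $(d,I_{\prec l\theta})$ is productive;
\item $I\vDash l\theta\eqs r\theta$;
\item $d\rle e$, if $s[l']=l'$ and $s[l']\deqs t$ is positive.
\end{enumerate}
(\EqRes)
\[
\frac{\underline{s\neqs t}\lor C\con R}{C\sigma}
\qquad\text{where $\sigma=\mgu(s,t)$ and $(e,I)$ is trivial.}
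\]
(\EqFac)
\[
\frac{\underline{s\eqs t}\lor s'\eqs t'\lor C\con R}{(t\neqs t'\lor s'\eqs t'\lor C)\sigma}
\qquad
\begin{array}{l}
\text{where $\sigma=\mgu(s,s')$ and $(e,I)$ is}\\
\text{factorable with partner $s'\eqs t'$.}
\end{array}
\]
\caption{The \Calc{} calculus. The instances of the main premise and of the left premise under $\theta$ are $e$ and $d$, and their main literals are underlined. The pairs $(e,I)$ and $(d,I_{\prec l\theta})$ must be counterexamples of the respective partial clauses.}
\label{fig:calculus}
\end{figure}

Figure~\ref{fig:calculus} shows \Calc{} for a given preorder $\rle$. Premises are renamed apart, and the right or only premise is the \emph{main premise}. An inference exists if one pair $(\theta,I)$, its \emph{witness}, satisfies all its conditions. A \Sup{} inference to which condition~(5) applies is a \emph{root inference}.

A \emph{ground inference} is an inference together with a witness. It \emph{uses} the one or two counterexamples named in the figure, and its \emph{result} is the instance of the conclusion under $\theta$.

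If the redex position of a reducible counterexample $(C\cdot\theta,I)$ lies at or below a variable $x$, then \Sup{} does not apply. In this case, let $\theta'$ map $x$ to $\nf{x\theta}$ and agree with $\theta$ elsewhere. We call $C\cdot\theta'$ the result of the \emph{variable step} from $(C\cdot\theta,I)$.

\begin{Lemma}\label{lem:false}
The result of a ground inference with witness $(\theta,I)$, or of a variable step from a counterexample to $I$, is false in $I$.
\end{Lemma}
\begin{proof}
This is immediate except for the part $C_1\theta$ in \Sup{}. Let $u=l\theta$ and $v=r\theta$. Since $u\eqs v$ is maximal in $d$, each literal of $C_1\theta$ has both sides smaller than $u$ or is $u\eqs v'$ with $v'\preceq v$. A literal of the first kind is false in $I_{\prec u}$, hence in $I$. For the second kind, $v\eqs v'$ is false in $I_{\prec u}$ because $(d,I_{\prec u})$ is not factorable. So it is false in $I$, and by~(4) so is $u\eqs v'$.\qed
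\end{proof}

Before comparing \Calc{} with PaRC, we have to correct the latter. As printed in~\cite[Fig.~1]{HKV25}, conditions (5) and (6) of its superposition rule compare \emph{terms}. On ground clauses, they forbid an inference if $C_1$ contains a term $\succeq l$, or if $s[l']\deqs t$ is positive and $C_2$ contains a term $\succeq s[l']$. This is too strong.

\begin{example}\label{ex:printed}
Let $a\succ b\succ c$ be constants. The set $\{a\eqs b\lor a\eqs c,\ a\neqs b,\ a\neqs c\}$ is unsatisfiable. Under the printed conditions, the first clause takes part in no superposition, and its only possible factor is $a\eqs b\lor b\neqs c$. This factor and the other two clauses are true when $a,b,c$ are distinct. So $\Box$ is never derived.\qed
\end{example}

From now on, PaRC denotes the calculus in which these two conditions are replaced by the usual strict maximality of the \emph{literals} $l\eqs r$ and $s[l']\eqs t$. We also require only the first literal in equality factoring to be selected, as the proof in~\cite{HKV25} does.

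For plain formulas, the witness of a \Calc{} inference satisfies all side conditions of PaRC. In particular, a positive main literal of a non-factorable counterexample is strictly maximal. So \Calc{} is a restriction of PaRC, up to one detail: the factoring conclusion of PaRC keeps $s\eqs t$ where ours keeps $s'\eqs t'$. Lemma~\ref{lem:false}, Lemma~\ref{lem:rankings}(a) and Theorem~\ref{thm:main} hold for either form.

\section{Saturation with \Calc{}}\label{sec:saturation}

We first describe the preorders for which we prove completeness.

\begin{Definition}[Ranking]
A preorder $\rle$ is a \emph{ranking} if the following hold for non-empty instances that are not tautologies.
\begin{enumerate}[label=(K\arabic*),leftmargin=3em]
\item If $d$ has a lower level than $e$, then $d\rlt e$. Two tied instances have the same maximal literal or are both unit clauses.
\item The result of a ground inference or variable step is strictly below the instance of its main premise.
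\item A class of tied instances has only finitely many main terms.\qed
\end{enumerate}
\end{Definition}

We use three preorders, each depending only on the ground clause $C\theta$.
\begin{itemize}
\item The \emph{standard preorder} is the clause order $\preceq$.
\item The \emph{unit preorder} $\ule$ is defined like $\preceq$, except that a unit clause $l\eqs r$ with $l\succ r$ is compared as $\{\{l\}\}$ instead of $\{\{l,r\}\}$.
\item The \emph{head preorder} $\hle$ compares maximal literals and then their multiplicities. It ignores all other literals.
\end{itemize}
A preorder is a \emph{coarsening} of $\preceq$ if $D\rho\preceq C\theta$ implies $D\cdot\rho\rle C\cdot\theta$. The head preorder is a coarsening, while the unit preorder in general is not.

\begin{Lemma}\label{lem:rankings}
(a) Let $\rle$ satisfy (K1), and let $D\rho\prec C\theta$ imply $D\cdot\rho\rlt C\cdot\theta$ whenever $C$ has at least two literals. Then $\rle$ is a ranking. In particular, $\preceq$ and $\ule$ are rankings for every selection function.
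(b) For maximal selection, $\hle$ is a ranking.
\end{Lemma}
\begin{proof}
Let $e$ be the instance of the main premise and $L$ its ground main literal. A variable step decreases $L$ and increases no literal. A ground inference replaces $L$ by finitely many smaller literals, with one possible exception: a root inference whose left instance $d$ is not a unit and has a main literal $u\eqs v\succ L$. Indeed, the literals of $C_1\theta$ are smaller than $u\eqs v$, and $u\eqs v\prec L$ in every non-root inference.

(a) Suppose that $e$ is not a unit. The exception would give $e\rlt d$, contrary to~(5). So the ground clause of the result is smaller than that of $e$, and (K2) holds. This is also true for the other form of factoring.

Suppose that $e$ is a unit. Then the result is $\Box$ or has a lower level, except in a root inference with a non-unit $d$. There, $L$ is $u\eqs t$, and the result arises from $d$ by replacing $u\eqs v$ with the smaller literal $v\eqs t$. So the result is strictly below $d$, and $d\rle e$.

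For (K3), tied non-unit instances have the same ground clause, and tied units have the same main term by (K1). The hypotheses of (a) hold for $\preceq$ and $\ule$ by their definitions.

(b) Conditions (K1) and (K3) are immediate. The literal $L$ is maximal, so (5) excludes the exception. Hence the maximal literal or its multiplicity decreases.\qed
\end{proof}

The closure ordering of~\cite{DK21} respects levels, compares non-unit instances by their ground clauses, and places a unit instance at or below its ground clause. So it is also a ranking by part~(a).

A set $A$ of counterexamples \emph{covers} $(e,I)$ if it contains some $(e',I)$ with $e'\rle e$. It does so \emph{strictly} if we can take $e'\rlt e$. A set $S$ of partial clauses covers whatever $\cex S$ covers.

\begin{Definition}[Saturation]
A \emph{saturation} for $\rle$ is a sequence $S_0,S_1,\ldots$ of sets of partial clauses in which all formulas of $S_0$ are $\bot$ and each $S_{i+1}$ arises from $S_i$ in one of two ways.
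\begin{enumerate}
\item An \emph{addition step} adds partial clauses $C\con\bot$ such that $C$ follows from $S_0$.
\item A \emph{redundancy step} changes any number of partial clauses $C\con R$ to $C\con{R\lor R'}$, such that $S_{i+1}$ covers every member of $\cex{S_i}$.
\end{enumerate}
To \emph{delete} a clause is to take $R'=\top$. We omit deleted clauses from $S_{i+1}$.\qed
\end{Definition}

Equivalently, a redundancy step retains one of the least counterexamples in $\cex{S_i}$ to each interpretation that has one. In particular, strictly covered counterexamples can always be removed.

An inference is \emph{applied} if its conclusion, with formula $\bot$, belongs to some $S_j$. A set $A$ of counterexamples is \emph{processed} if every ground inference that uses only members of $A$ is applied. A prover need not decide whether a witness exists, since applying additional inferences is allowed.

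\begin{Definition}[Fair Saturation]
A saturation is \emph{fair} if, for every finite set $F$ of instances of clauses occurring in it, there are infinitely many $i$ with the following property. Some processed set $A\subseteq\cex{S_i}$ covers every counterexample $(e,I)$ with $e\in F$ that $S_i$ covers but does not cover strictly.\qed
\end{Definition}

\begin{theorem}[Completeness]\label{thm:main}
Let $\rle$ be a ranking and $S_0,S_1,\ldots$ a fair saturation for $\rle$. Then $S_0$ is unsatisfiable if and only if $\Box\con\bot$ belongs to some $S_i$.
\end{theorem}

We prove the theorem in Section~\ref{sec:model}. Let us first check that familiar strategies are fair. A \emph{given-clause saturation} starts from a finite set, divides the current clauses into \emph{active} clauses and a queue of \emph{passive} ones, and repeats the following round.
\begin{enumerate}[(i)]
\item The oldest passive clause, if there is one, becomes active.
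\item Finitely many steps are made, adding finitely many active or passive clauses. Each counterexample that a partial clause loses in a step must afterwards be strictly covered, or be covered by the active clauses.
\item All inferences between active clauses that have not yet been applied are applied. Their conclusions become passive.
\end{enumerate}

\begin{Lemma}\label{lem:fair}
The following are fair saturations:
\begin{enumerate}[(a)]
\item a saturation that is eventually constant, if all inferences from its final set are applied;
\item every given-clause saturation;
\item every fair PaRC saturation in the sense of~\cite{HKV25}, for the ranking $\preceq$ and the factoring rule of PaRC.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Take $A=\cex{S_i}$ for large $i$.

(b) Call a counterexample \emph{settled} if it is strictly covered or is covered by the active clauses. By~(ii), lost counterexamples are settled, and settled ones remain settled. Every clause $C$ is eventually activated or deleted, and from then on all counterexamples $(C\cdot\theta,I)$ are settled. So at the end of every sufficiently late round we can take for $A$ the counterexamples of the active clauses.

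(c) A redundancy step of~\cite{HKV25} removes only instances that follow from smaller instances of the clauses derived so far. It therefore never removes a least false instance, and is a redundancy step in our sense.

A ground clause is \emph{persistent} in~\cite{HKV25} if it is an unremoved instance in all but finitely many $S_i$, and fairness there means that all inferences on persistent ground clauses are applied. By induction on $\succ$, every instance follows from finitely many persistent ground clauses that are not larger; this is the trace lemma of~\cite[Sect.~5]{HKV25}. Choose such clauses for each member of $F$. For large $i$, the counterexamples in $\cex{S_i}$ with these ground clauses form a suitable set $A$.\qed
\end{proof}

By part~(c), Theorem~\ref{thm:main} contains the corrected theorem of~\cite{HKV25}.

\section{Model Construction}\label{sec:model}

Every clause in a saturation follows from $S_0$, which proves one direction of Theorem~\ref{thm:main}. For the other, we adapt the model construction of Bachmair and Ganzinger~\cite{BG94}. Their argument works with persistent clauses. Here tied instances can replace one another forever, so we construct the model from all instances that ever occur.

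\begin{Lemma}\label{lem:invariant}
If $C$ occurs in $S_i$, then every $S_j$ with $j\geq i$ covers all counterexamples $(C\cdot\theta,I)$.
\end{Lemma}
\begin{proof}
When $C$ first occurs, its formula is $\bot$. Both kinds of steps preserve covering.\qed
\end{proof}

In the rest of this section, we fix a ranking and a fair saturation in which $\Box$ does not occur. Let $N$ be the set of all instances of clauses occurring in it. We call $e\in N$ \emph{minimal for $I$}, and $(e,I)$ a \emph{minimal counterexample}, if $e$ is false in $I$ and $e\rle e'$ for all $e'\in N$ that are false in $I$.

\begin{Lemma}\label{lem:finite}
For every finite $F\subseteq N$ there is a processed set $A_F$ that contains a minimal counterexample to $I$ whenever some member of $F$ is minimal for $I$.
\end{Lemma}
\begin{proof}
Apply fairness with $i$ so large that all clauses of $F$ have occurred. If $e\in F$ is minimal for $I$, then $S_i$ covers $(e,I)$ by Lemma~\ref{lem:invariant}, and cannot do so strictly. So the processed set covers $(e,I)$.\qed
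\end{proof}

\begin{Lemma}\label{lem:stuck}
Let $A$ be processed and let $(e,I)\in A$ be minimal. Then $(e,I)$ is productive or reducible. If it is reducible with redex $u$, then $A$ contains no minimal productive counterexample to $I_{\prec u}$ that proposes a rule $u\to v$ with $I\vDash u\eqs v$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:false}, (K2) and minimality, no ground inference or variable step from $(e,I)$ has its result in $N$. Since $A$ is processed, $(e,I)$ is neither trivial nor factorable. If it is reducible, its redex position is a non-variable position, because the result of a variable step would be in $N$.

Suppose that $(d,I_{\prec u})\in A$ is as described. Then conditions (1)--(4) of \Sup{} hold. In the root case, $e$ has level $(u,0)$, so it is also false in $I_{\prec u}$. Minimality of $d$ then gives~(5). Thus the inference is applied and its result is in $N$, a contradiction.\qed
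\end{proof}

We define sets of rules $P_l$ by induction on ground terms $l$. Let
\[
P_{\prec l}=\bigcup_{u\prec l}P_u,\qquad J_l=\gen{P_{\prec l}}.
\]
Suppose that some minimal counterexample to $J_l$ is productive and proposes a rule with left-hand side $l$. Then we choose one, $(d_l,J_l)$, proposing $l\to r_l$. We put $P_l=P_{\prec l}\cup\{l\to r_l\}$ and call $l$ \emph{produced}. Otherwise we put $P_l=P_{\prec l}$. Finally, let $I_\omega=\gen{\bigcup_l P_l}$.

A produced term $l$ is irreducible in $J_l$, so all these sets of rules are non-overlapping. Hence $(I_\omega)_{\prec u}=J_u$, and $(J_l)_{\prec u}=J_u$ for $u\preceq l$. The redexes of $I_\omega$ are the produced terms, and those of $J_l$ are the produced terms smaller than $l$.

Call a set $U$ of produced terms \emph{closed} if, for each $u\in U$, it contains the redex of every reducible minimal counterexample to $J_u$.

\begin{Lemma}\label{lem:producers}
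Let $U$ be finite and closed, and let the finite set $F\subseteq N$ contain $d_u$ for all $u\in U$. Then, for each $u\in U$, the set $A_F$ contains a minimal productive counterexample to $J_u$ that proposes a rule $u\to v$ with $J_u\vDash v\eqs r_u$.
\end{Lemma}
\begin{proof}
We use induction on $u$. Since $d_u\in F$, there is a minimal $(d,J_u)\in A_F$. If it were reducible, its redex $w$ would belong to $U$ and be smaller than $u$. As $J_u\vDash w\eqs r_w$, the induction hypothesis for $w$ would contradict Lemma~\ref{lem:stuck}. So $(d,J_u)$ is productive. The instances $d$ and $d_u$ are tied and hence have the same level. Thus $d$ proposes a rule $u\to v$.

Suppose that $J_u\nvDash v\eqs r_u$. Then $d$ and $d_u$ have different maximal literals, so by (K1) both are units. Let $I=\gen{P_{\prec u}\cup\{u\to v\}}$. We have $I_{\prec u}=J_u$, and $d_u$ is false in $I$. An instance that is false in $I$ and has level at most $(u,0)$ is also false in $J_u$. By (K1), it follows that $d_u$ is minimal for $I$.

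Therefore $A_F$ contains a minimal counterexample $(e,I)$. The instance $e$ is tied with $d$ and $d_u$, and its maximal literal differs from that of at least one of them. By (K1), $e$ is a unit $u\eqs t$ with $t\prec u$. So $(e,I)$ is reducible with redex $u$. Together with $(d,J_u)$, this contradicts Lemma~\ref{lem:stuck}.\qed
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{Lemma}
Every instance in $N$ is true in $I_\omega$.
\end{Lemma}
\begin{proof}
Otherwise some $e_0\in N$ is minimal for $I_\omega$. Let $U$ be the least closed set containing the redexes of all reducible minimal counterexamples to $I_\omega$. The minimal instances for one interpretation are tied, so by (K3) they contribute finitely many redexes. Those contributed by $J_u$ are smaller than $u$. Hence $U$ is finite by K\"onig's lemma.

Let $F=\{e_0\}\cup\{d_u\mid u\in U\}$, and take a minimal $(e,I_\omega)\in A_F$. By Lemmas~\ref{lem:stuck} and~\ref{lem:producers}, it is productive. Let it propose $l\to r$. Since $l$ is irreducible in $I_\omega$, it is not produced, so $I_\omega$ and $J_l$ agree on all terms $\preceq l$. By (K1), non-tautological instances $\rle e$ contain only such terms. Therefore $(e,J_l)$ is a minimal productive counterexample proposing $l\to r$. But then $l$ is produced, a contradiction.\qed
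\end{proof}

\section{\Calc{} Demodulation and Examples}\label{sec:examples}

We write $C\succ l$ and $C\succeq l$ for the plain formulas saying that some side of a literal of $C$ is $\succ l$ or $\succeq l$, respectively. After superposing $l\eqs r$ into $C[l']$, the demodulation step of~\cite[Sect.~6]{HKV25} attaches to $C[l']$ the formula
\[
\exists\bar y.\,(l=l'\land l\succ r\land C[l']\succ l),
\]
where $\bar y$ lists the variables of the left premise. We extend this step in two directions. Below, $S$ is a set occurring in a saturation and $\sigma=\mgu(l,l')$.

First, the left premise need not be a unit.

\begin{Lemma}[Conditional Demodulation]
Let the ranking be $\preceq$. If $l\eqs r\lor D$, $C[l']$ and $(C[r]\lor D)\sigma$ occur in $S$, then attaching
\[
\exists\bar y.\,\bigl(l=l'\land l\succ r\land C[l']\succ l\land\lnot(D\succeq l)\land\lnot D\bigr)
\]
to $C[l']$ is a redundancy step.
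\end{Lemma}
\begin{proof}
Let $(C[l']\cdot\theta,I)$ be removed, and extend $\theta$ to $\bar y$ so that the conjuncts hold. As $D\theta$ is false in $I$, one of $(l\eqs r\lor D)\theta$ and $(C[r]\lor D)\theta$ is false in $I$. Both are smaller than $C[l']\theta$. By Lemma~\ref{lem:invariant}, the removed counterexample is strictly covered.\qed
\end{proof}

Second, the comparison of $C[l']$ with $l$ can be avoided.

\begin{Lemma}[Unrestricted Demodulation]\label{lem:demod}
Let the ranking be $\ule$. If $l\eqs r\con{R_1}$, $C[l']\con{R_2}$ and $C[r]\sigma\con\bot$ are distinct members of $S$, then attaching
\[
\exists\bar y.\,\bigl(l=l'\land l\succ r\land(\lnot R_1\lor C[l']\succ l)\bigr)
\]
to $C[l']$ is a redundancy step. For $R_1=\bot$, this formula is equivalent to $\exists\bar y.\,(l=l'\land l\succ r)$.
\end{Lemma}
\begin{proof}
Suppose that a least counterexample $(C[l']\cdot\theta,I)$ in $\cex S$ is removed, and extend $\theta$ as before. If $C[r]\theta$ is false in $I$, it gives a counterexample that is retained. It is $\ule C[l']\theta$, since rewriting decreases a clause and does not increase the larger side of a unit.

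Otherwise $(l\eqs r)\theta$ is false in $I$. It cannot have a lower level than $C[l']\theta$, by Lemma~\ref{lem:invariant} and the choice of a least counterexample. So $I,\theta\nvDash R_1$, and $(l\eqs r)\theta$ gives a counterexample that is retained. It is compared as $\{\{l\theta\}\}$, so it is $\ule C[l']\theta$.\qed
\end{proof}

For example, $f(x)\eqs b$ can simplify $f(x)\eqs c$ to $b\eqs c$ even if $b\succ c$. Neither standard nor encompassment demodulation~\cite{DK21} allows this. In a given-clause saturation, the step of Lemma~\ref{lem:demod} is permitted whenever the equation is active, provided that the rewritten clause is made active if it is a positive unit. Some care of this kind is necessary.

\begin{example}
Let $a\succ b\succ c$ be constants, and start from $\{a\eqs b,\ b\eqs c,\ f(a)\neqs f(c)\}$. With $\ule$, we can replace $a\eqs b$ by $a\eqs c$ and back, forever. The two persistent clauses have no inference. So in the presence of ties, fairness towards persistent clauses does not suffice.\qed
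\end{example}

Finally, we justify the second step of the motivating example.

\begin{Lemma}[Destructive Equality Resolution]
Let the selection be maximal and the ranking be $\hle$. Suppose that $x$ does not occur in $t$. Suppose also that for each literal $K$ of $C$ containing $x$ there is a literal $L$ of $C$ without $x$ such that $K\{x\mapsto t\}\prec L$. Then $x\neqs t\lor C$ can be deleted once $C\{x\mapsto t\}$ has been added.
\end{Lemma}
\begin{proof}
If $(x\neqs t\lor C)\theta$ is false in $I$, so is $C\{x\mapsto t\}\theta$. All occurrences of the maximal literal of the latter come from literals without $x$, so they are also present in the former.\qed
\end{proof}

\section{Optimality}\label{sec:optimality}

To show that an inference or a clause is needed, we surround it with unit clauses that determine an interpretation but have no inferences of their own. For an interpretation $I$ and a ground term $m$, define the \emph{diagram}
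\begin{align*}
T(I,m)={}&\{u\eqs\nf u\mid u\preceq m \text{ is a redex of } I\}\\
&\cup\{a\neqs b\mid b\prec a\preceq m \text{ and $a,b$ are irreducible in } I\}.
\end{align*}
We call $\succ$ \emph{locally finite} if every ground term has finitely many smaller ground terms, as in a KBO with positive weights. In that case diagrams are finite. For other orders, the initial sets constructed below may be infinite.

\begin{Lemma}\label{lem:diagram}
(a) A ground literal $K$ that is true in $I$ and has sides $\preceq m$ follows from members of $T(I,m)$ that are $\preceq K$.
(b) No inference has all its premises in $T(I,m)$.
\end{Lemma}
\begin{proof}
(a) Let $K$ be $s\deqs t$ with $s\succ t$; the case $s=t$ is trivial. Normalizing both sides uses equations $u\eqs\nf u$ with $u\preceq s$. These are $\preceq K$: for positive $K$ and $u=s$, note that $\nf s\preceq t$. For negative $K$, we also use $\nf s\neqs\nf t$, which is $\preceq K$.

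(b) A unit with distinct sides is never trivial or factorable. A redex $u$ of $I$ occurs in the main term of no member other than $u\eqs\nf u$. A \Sup{} inference of this equation with itself would need it to be both true and false.\qed
\end{proof}

\begin{theorem}[No Superfluous Inferences]\label{thm:isolate}
Consider an inference between ground clauses with main premise $B$, conclusion $B'$ and, in the case of \Sup{}, left premise $D\prec B$. There are an unsatisfiable set $S_0$ of non-empty ground clauses containing the premises, and a redundancy step for $\preceq$ from $S_0$ to a set $S_1$, such that every inference from $S_1$ has conclusion $B'$.
\end{theorem}
\begin{proof}
Let $I$ be the interpretation of a witness and $m$ the largest term of $B$. For \EqRes{} and \EqFac{}, let $Y=T(I,m)$. For \Sup{}, write $D$ as $\underline{u\eqs v}\lor D'$. We obtain $Y$ from $T(I,m)$ by removing $u\eqs\nf u$ and adding $D$, together with $u\neqs v'$ for each literal $u\eqs v'$ of $D'$. Let $S_0=Y\cup\{B\}$.

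By Lemma~\ref{lem:false}, $D'$ is false in $I$. By Lemma~\ref{lem:diagram}(a), the members of $Y$ with terms $\preceq u$ refute $D'$ and imply $v\eqs\nf u$. Hence they imply $u\eqs\nf u$. In all cases, $Y$ implies $T(I,m)$, so $S_0$ is unsatisfiable. Moreover, the following holds for $w\preceq m$.
\begin{itemize}[leftmargin=2em]
\item[$(*)$] If $I'$ disagrees with $I$ on terms smaller than $w$, then a member of $Y$ with all terms smaller than $w$ is false in $I'$.
\end{itemize}

\emph{The redundancy step.} We remove the factorable counterexamples of $D$. We also remove the counterexamples of $B$ that differ from $(B,I)$ in type, partner or redex position. Both sets are defined by Boolean combinations of ground atoms $s\eqs t$ and formulas $\red(s)$. We show that each removed counterexample is strictly covered.

If $(D,I')$ is factorable, then $I'$ satisfies an equation $v\eqs v'$ that $I$ does not, and $(*)$ applies with $w=u$.

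Let $(B,I')$ be removed. By $(*)$, we may assume that $I'$ agrees with $I$ on terms smaller than $m$. This determines triviality, factorability, the partner, and all redexes smaller than $m$. The only remaining possibility is that the inference is \Sup{} with $u=m$, and that $m$ is irreducible in $I'$. Then $D$ is false in $I'$, and $D\prec B$.

\emph{The inferences from $S_1$.} The clause $B$ has no productive counterexample left. So the possible left premises are $D$ and the equations of the diagram that remain in $Y$. Their main terms are pairwise distinct redexes of $I$. For main premise $B$, the rule and the partner or position are fixed, and therefore so is the left premise. The conclusion is $B'$.

No member of $Y$ has a trivial or factorable counterexample in $S_1$, and its main term is irreducible in $I$ or a redex of $I$. A \Sup{} inference into it must therefore have a left premise with the same main term. The two premises cannot be the same clause, as its main literal would be both true and false. This leaves an inference from $D$ into $u\neqs v'$. Its witness would satisfy the literal $u\eqs v'$ of $D'$, contrary to Lemma~\ref{lem:false}.\qed
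\end{proof}

The last part of the proof does not use condition~(5), so it is valid for every preorder. Call a preorder \emph{complete} if every fair saturation for it that starts from an unsatisfiable set contains $\Box$.

\begin{theorem}[Characterization]\label{thm:iff}
Suppose that the selection is maximal, or that $\succ$ is locally finite and the ground main literal of $C\cdot\theta$ depends only on $C\theta$. For a coarsening $\rle$ of $\preceq$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\rle$ is complete.
\item $B'\rlt B$ for every inference as in Theorem~\ref{thm:isolate}.
\item $\rle$ is a ranking.
\end{enumerate}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) hold for all selections and orders.
\end{theorem}
\begin{proof}
(iii)$\Rightarrow$(i) is Theorem~\ref{thm:main}.

(i)$\Rightarrow$(ii). Suppose that $B\rle B'$; then $B'\neq\Box$. Take $S_0$ and $S_1$ from Theorem~\ref{thm:isolate}, add $B'$, and delete it again. The deletion is a redundancy step. Indeed, an interpretation that falsifies $B'$ falsifies a premise, all premises are $\rle B'$, and $S_1$ covers their counterexamples. Now stay at $S_1$ forever. This saturation is fair by Lemma~\ref{lem:fair}(a) and does not contain $\Box$.

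(ii)$\Rightarrow$(iii). We first make an observation. Let the main literal $L$ of a ground clause $B$ occur at least twice, and let $B$ be false in $I$. Then $B$ is the main premise of an inference as in~(ii) that replaces one occurrence of $L$. This is clear if $(B,I)$ is trivial or factorable. Otherwise $L$ is negative and $(B,I)$ has a redex $u$, and we take the left premise $u\eqs\nf u$.

Let $C$ be a non-tautological ground clause whose maximal literal $L$ occurs $k$ times, and let $E$ have a larger maximal literal. Apply the observation to the clause $B$ consisting of $k+2$ copies of $L$. We get $C\prec B'\rlt B\prec E$. Thus
\begin{itemize}[leftmargin=2.5em]
\item[$(**)$] $C\rlt E$ whenever $C$ is not a tautology and has a smaller maximal literal than $E$.
\end{itemize}
This gives (K1). It also gives (K3), since a main term is at most the largest term, and equals it under maximal selection.

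For (K2), consider a ground inference. Applying $\theta$ to its premises gives an inference between ground clauses with the same main literals. Its left premise, if there is one, is smaller than its main premise. This is clear for a non-root inference. In a root inference the two maximal literals differ, as one is true and one is false, so the claim follows from (5) and $(**)$. Hence (ii) applies.

Finally, consider a variable step from $(C\cdot\theta,I)$ with redex $u$ and result $C\cdot\theta'$. If the main literal is positive, it is strictly maximal and decreases, so $(**)$ applies. If it is negative, superposing $u\eqs\nf u$ into $C\theta$ gives a clause $B'\rlt C\theta$. Since $x\theta'$ is the least term in its class, we have $C\theta'\preceq B'$.\qed
\end{proof}

Let $c_0$ be the least ground term. It is a constant, and $c_0\neqs c_0$ is the least literal other than $c_0\eqs c_0$.

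\begin{corollary}
On non-tautological clauses, the following hold. For maximal selection, no complete preorder properly contains $\hle$. The only coarsening of $\preceq$ that is complete for all selections is $\preceq$ itself.
\end{corollary}
\begin{proof}
Let $\rle$ contain $\hle$, and let $E\rle C$ although $C$ is strictly below $E$ in $\hle$. Put $B=C\lor L$, where $L$ is the maximal literal of $C$. By the observation in the last proof, $B$ has an inference whose conclusion $B'$ contains $C$. Then $B\hle E\rle C\preceq B'$, which violates~(ii).

For the second claim, let $C\prec E\rle C$. Take $B=C\lor c_0\neqs c_0$ with the last literal as its main literal. Then $B\preceq E\rle C$, and \EqRes{} derives $C$ from $B$.\qed
\end{proof}

One might hope to do better with deletion rules that are not induced by a preorder. The next theorem excludes this, apart from one kind of clause. Call a ground clause \emph{disjunctive} if it has level $(m,0)$ and contains two different literals with side $m$. Horn clauses are never disjunctive. We consider two settings:
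\begin{itemize}[leftmargin=2.5em]
\item[(H)] the selection is maximal and the ranking is $\hle$;
\item[(S)] $c_0\neqs c_0$ is the main literal of every ground clause containing it, and the ranking is $\preceq$.
\end{itemize}

\begin{theorem}[Single Deletions]\label{thm:single}
Assume (H) or (S). Let $S$ be a set occurring in a saturation, with plain formulas and without $\Box$. Let $S'$ arise by attaching further plain formulas, and suppose that $S'$ fails to cover a member of $\cex S$ with ground clause $C$. Suppose that $C$ is not disjunctive, or that the clauses of $S$ are ground and do not contain $c_0$.

Then there are a set $X$ of ground clauses and a sequence that starts from an unsatisfiable set, never contains $\Box$, and is a fair saturation except for one step from $S\cup X$ to $S'\cup X$.
\end{theorem}
\begin{proof}
Let $G$ be the set of non-tautological ground instances that the formulas of $S'$ do not remove. Call $I$ \emph{suitable} if it falsifies $C$ and satisfies all $E\in G$ with $E\rle C$. A suitable $I$ exists by assumption. If the clauses of $S$ are ground and avoid $c_0$, we replace $I$ by the congruence generated by its equations without $c_0$. It remains suitable, and $c_0$ is alone in its class.

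Let $L$ be the maximal literal and $m$ the largest term of $C$. Put $B=C\lor L$ in setting (H), and $B=C\lor c_0\neqs c_0$ in setting (S). Then $B$ is equivalent to $C$, and $B\rle E$ for all $E\in G$ with $C\rlt E$. For every suitable $I$, the set $X=T(I,m)\cup\{B\}$ is unsatisfiable by Lemma~\ref{lem:diagram}(a).

\smallskip\noindent
\emph{Claim: for some suitable $I$, every $E\in G$ follows from members of $X$ that are $\rle E$.}

If $E$ contains a term larger than $m$, we use all of $X$. If it does not and is true in $I$, we use Lemma~\ref{lem:diagram}(a). Otherwise $E$ is false in $I$, so $B\rle E$ and the largest term of $E$ is $m$. It then suffices that all members of the diagram are $\preceq E$.

The members of the diagram containing $m$ are $m\eqs\nf m$, if $m$ is a redex, and the disequations $m\neqs b$, if $m$ is irreducible. They are smaller than every false $E$ of level $(m,1)$; for irreducible $m$, such an $E$ contains $m\neqs m$.

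These arguments apply to every suitable $I$. They leave only false clauses $E$ of level $(m,0)$, and only when $L$ is an equation $m\eqs t$ and the proper subterms of $m$ are irreducible. If $\nf m\prec t$, then $m\eqs\nf m$ is smaller than $L$ and we are done.

Otherwise $I$ falsifies all equations $m\eqs r$ with $r\preceq t$. So every $E\in G$ with $E\rle C$ has a true literal with both sides smaller than $m$. For $r\prec m$, let $I^r$ be generated by $I_{\prec m}$ and $m\eqs r$. It agrees with $I$ on terms smaller than $m$, so it is suitable whenever it falsifies $C$. If the clauses of $S$ are ground and avoid $c_0$, then $I^{c_0}$ falsifies $C$ and $c_0\prec t$, so we take $I^{c_0}$.

Now let $C$ be non-disjunctive. Then $B$ and the members of the diagram with terms smaller than $m$ imply $m\eqs t$. Hence they imply every clause of level $(m,0)$ that is true in $I^t$. If this includes all members of $G$ of that level, we keep $I$.

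Otherwise, let $E_0$ be the $\prec$-least member of $G$ of level $(m,0)$ that is false in $I^t$, and let $m\eqs r$ be its maximal literal. Then $I\nvDash r\eqs t$, so $I^r$ is suitable, and we take it. The remaining clauses $E\prec E_0$ are true in $I^t$ and have just been treated. For $E\succeq E_0$, all members of $T(I^r,m)$ are $\preceq (m\eqs r)\preceq E$. This proves the claim.

\smallskip
The clause $B$ has no productive counterexample. By Lemma~\ref{lem:diagram}(b), every inference from $X$ has main premise $B$, so its conclusion contains $C$. The required sequence starts with $X$ and the clauses of $S$, all with formula $\bot$, and continues as follows.
\begin{enumerate}
\item Pass to $S\cup X$. This is a redundancy step by Lemma~\ref{lem:invariant}.
\item Add the missing conclusions of inferences from $X$, and delete them again. This is allowed because they contain $C$, and $S$ covers all counterexamples with ground clause $C$.
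\item Make the exceptional step to $S'\cup X$.
\item Delete everything outside $X$, as the claim allows, and stay at $X$.
\end{enumerate}
All inferences from the final set have been applied, so the sequence is fair.\qed
\end{proof}

Thus $\hle$ gives a maximal criterion. There is no greatest one, because steps for different rankings cannot be mixed.

\begin{example}
Let $a\succ b\succ c$ be constants, and consider the unsatisfiable set
\[
a\eqs c\lor a\eqs c,\qquad a\eqs b,\qquad b\eqs c,\qquad a\neqs c.
\]
Factoring gives $a\eqs c\lor c\neqs c$. With $\ule$, we can rewrite this clause by $a\eqs b$ and delete the outcome, which is subsumed by $b\eqs c$. With $\preceq$, we can then delete $a\eqs b$, which follows from the smaller first and third clauses. The only inference from the remaining clauses is the factoring we started with, so $\Box$ is not derived.\qed
\end{example}

\section{Related work}

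Partial clauses, redundancy steps and demodulation steps are due to Hajdu, Kov\'acs and Voronkov~\cite{HKV25}. Constraining the premises of an inference appears earlier in the work of Lynch and Snyder on completion~\cite{LS95}. The reduction of least counterexamples, the notion of a productive clause and our form of equality factoring come from Bachmair and Ganzinger~\cite{BG94,BG01}.

The closest predecessor of our use of interpretations is Waldmann's criterion~\cite{Wal24}. It quantifies over ground rewrite systems, treats an instance as redundant if it is never a least counterexample, and restricts left premises by the rewrite system. Related criteria are used for higher-order logic~\cite{BBHW25}. We store information of this kind in the partial clause, separately for each interpretation. The irreducibility conditions of \Sup{} follow prime superposition~\cite{KMN88}, the redex orderings of basic paramodulation~\cite{BGLS95}, and reducibility constraints~\cite{HKRV24}. The last two calculi pass constraints on to conclusions, and Waldmann's orders depend on the rewrite system. Theorem~\ref{thm:main} covers neither feature.

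Treating unit clauses specially in the order is an idea of Duarte and Korovin~\cite{DK21,DK22}, who use it for encompassment demodulation and ground joinability. The saturation framework of Waldmann et al.~\cite{WTRB22} handles instances with the same ground clause by well-founded tiebreakers. Our ties may relate logically different clauses and need no tiebreaker. For finite runs of Knuth--Bendix completion, Sternagel and Thiemann~\cite{ST13} showed that the encompassment condition can be dropped. Lemma~\ref{lem:demod} is a counterpart for arbitrary clauses and infinite fair saturations.

Waldmann~\cite{Wal24} shows that one particular rule, destructive equality resolution, is incompatible with standard redundancy. His example discards a conclusion and later the clause that replaced it, and Theorem~\ref{thm:single} follows the same pattern. We are not aware of an earlier characterization of the complete coarsenings of the clause order.

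\section{Conclusion}

Superposition on partial clauses remains complete as long as every interpretation keeps one least counterexample with respect to a ranking. For maximal selection, the rankings are exactly the complete preorders among the coarsenings of the clause order, and the head preorder is a maximal one. We have not characterized the complete preorders that are not coarsenings, and Theorem~\ref{thm:single} does not cover all deletions of disjunctive clauses. We have not implemented \Calc{}, so the practical value of the new steps remains to be measured.

\end{document}
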